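\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,parskip,fullpage,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\title{\scshape Short proofs for lattice random-field\\ Widom--Rowlinson models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jahnel, Kamecke and K\"ulske showed that the Widom--Rowlinson model on $\Z^d$ in a symmetric i.i.d.\ random field has a unique Gibbs measure if $d\le 2$, and has several at high density if $d\ge3$ and the field is Gaussian. We give short, self-contained proofs of both results. For $d\ge3$, we replace the coarse graining of Fisher, Fr\"ohlich and Spencer by sampling each contour along a sparse grid of parallel lines. For $d\le 2$, we replace the martingale argument of Aizenman and Wehr by a small tilt of the disorder. The first proof covers all symmetric sub-Gaussian fields, and the second all non-constant integrable fields.

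\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 60K37, 82B44}
\end{abstract}

\section{Introduction}\label{sec_intro}
Whether an ordered phase survives quenched disorder depends on the dimension. For the \emph{random-field Ising model} (RFIM), Imry and Ma~\cite{IM} predicted that weak disorder destroys order exactly when $d\le2$. Aizenman and Wehr~\cite{AW} proved the low-dimensional half of this prediction, and Bricmont and Kupiainen~\cite{BK} the other half. Ding and Zhuang~\cite{DZ} later reduced the case $d\ge3$ to a multiscale estimate going back to Chalker~\cite{Cha} and to Fisher, Fr\"ohlich and Spencer~\cite{FFS}. Their method has been put in a Pirogov--Sinai framework in~\cite{CZLZ}, and the method of~\cite{AW} has been adapted to the hard-core gas in~\cite{ACHP}.

The \emph{Widom--Rowlinson model} (WRM) describes two species of particles that may not occupy adjacent sites. Jahnel, Kamecke and K\"ulske~\cite{JKK} established the Imry--Ma dichotomy for its random-field version (RFWRM). For $d\ge3$, they use the Gaussian concentration inequality, a theorem on the connectivity of boundaries~\cite{Tim}, and the coarse graining of~\cite{FFS}. The last of these approximates a set by cubes chosen by majority, and it needs an isoperimetric inequality and a delicate enumeration; see also~\cite{ABM}. For $d\le2$, they invoke the martingale-based fluctuation bound~\cite[Proposition~6.1]{AW}.

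We prove both theorems of~\cite{JKK} without any of these tools, and under weaker assumptions.
\begin{itemize}
\item For $d\ge3$, see Theorem~\ref{Thm:Nonuniqueness}, we approximate a set by recording it only on a grid of parallel lines with spacing $\ell$. For a suitable position of the grid, only a fraction $O(\ell^{-2})$ of the boundary edges lie on these lines, and those edges determine the approximation. This gives the error bound and the entropy bound together, in Lemma~\ref{Lemma:Sampling}.
\item For $d\le2$, see Theorem~\ref{Thm:Uniqueness}, we tilt the law of the field in a box $\Lambda$ by $t|\Lambda|^{-1/2}$. If the plus and minus states differed, the difference of their free energies would move by order $t|\Lambda|^{1/2}$. For large $t$, this exceeds what the boundary can supply.
\end{itemize}
The only results we use without proof are the convergence theorem for finite Markov chains and the ergodic theorem for i.i.d.\ fields.

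Several ideas are taken from earlier work. Flipping the field together with the spins is due to~\cite{DZ}, and chaining over dyadic scales to~\cite{Cha,FFS}. Filling the vacancies along a contour, and removing particles along the boundary of a box, are the devices by which~\cite{JKK} handle the hard core. We define contours differently, by a classical parity argument related to~\cite{Tim}. Averaging over the position of a grid is also a familiar device, see for example~\cite{Aro}, but to our knowledge the sampling in Lemma~\ref{Lemma:Sampling} has not been used for random-field models. For $d\le2$, the comparison of bulk and boundary effects is that of~\cite{AW}. Perturbations of size $|\Lambda|^{-1/2}$ appear for Gaussian fields in~\cite{AP,DX,DHP}, and as a general source of fluctuation bounds in~\cite{Chat}.

Section~\ref{sec_main} defines the model and states the two theorems, and Section~\ref{sec_fixed} proves the standard monotonicity facts. Sections~\ref{sec_nonuniqueness} and~\ref{sec_uniqueness}, which are independent of each other, treat $d\ge3$ and $d\le2$.

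\section{Setting and main results}\label{sec_main}
Equip $\Z^d$ with its nearest-neighbor edges. Write $o$ for the origin, $e_1,\dots,e_d$ for the unit vectors and $\Lambda_n=\{-n,\dots,n\}^d$. A \emph{configuration} is an element $\omega$ of $\Omega=\{-1,0,1\}^{\Z^d}$, and we put $\sigma_x(\omega)=\omega_x$. The site $x$ is \emph{empty} if $\omega_x=0$. A function on $\Omega$ is \emph{local} if it depends on finitely many sites.

For a finite set $\Lambda$ and a \emph{boundary condition} $\xi\in\Omega$, let $\Omega_\Lambda^\xi$ consist of the configurations that equal $\xi$ outside $\Lambda$ and obey the \emph{hard-core constraint} $\omega_x\omega_y\ne-1$ on every edge $\{x,y\}$ meeting $\Lambda$. Given $\lambda\in\R$ and a \emph{field} $\zeta\in\R^{\Z^d}$, define
\[
w^\zeta_\Lambda(\omega)=\exp\Big(\sum_{x\in\Lambda}(\lambda\omega_x^2+\zeta_x\omega_x)\Big),\qquad
Z^\zeta_{\Lambda,\xi}=\sum_{\omega\in\Omega_\Lambda^\xi}w^\zeta_\Lambda(\omega),\qquad
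\mu^\zeta_{\Lambda,\xi}(\omega)=\frac{w^\zeta_\Lambda(\omega)}{Z^\zeta_{\Lambda,\xi}}\quad\text{for }\omega\in\Omega^\xi_\Lambda .
\]
The constant boundary conditions $\pm1$ are abbreviated by $\pm$. The set $\G(\zeta,\lambda)$ of \emph{Gibbs measures} consists of the probability measures $\nu$ on $\Omega$ that satisfy the \emph{DLR equations} $\nu(f)=\int\mu^\zeta_{\Lambda,\xi}(f)\,\nu(\diff\xi)$ for all finite $\Lambda$ and local $f$.

Throughout, $\eta=(\eta_x)_{x\in\Z^d}$ is an i.i.d.\ real random field with law $\P$.

\begin{theorem}[Non-uniqueness]\label{Thm:Nonuniqueness}
Let $d\ge3$. Suppose that $\eta_o$ is symmetric and that $\E[\e^{t\eta_o}]\le\e^{t^2/2}$ for all $t\in\R$. There is $C=C(d)$ such that, whenever $\eps>0$ and $\lambda\ge C\max\{1,\eps\}$, almost surely $|\G(\eps\eta,\lambda)|>1$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{Thm:Uniqueness}
Let $d\le2$. Suppose that $\eta_o$ is integrable and not almost surely constant. For every $\lambda\in\R$, almost surely $|\G(\eta,\lambda)|=1$.
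\end{theorem}

These statements contain \cite[Theorems~2.1 and~2.2]{JKK}, where $\eta_o$ is standard Gaussian in the first case, and symmetric with finite positive variance in the second.

\section{WRMs in a fixed field}\label{sec_fixed}
The facts in this section are well known, see~\cite{GHM,HT}, and we prove them for completeness. Order $\Omega$ coordinatewise, and write $\nu\preceq\nu'$ if $\nu(f)\le\nu'(f)$ for all increasing local $f$.

\begin{lemma}[Plus and minus states]\label{Lemma:Monotone}
Fix $\lambda$ and $\zeta$.
\begin{enumerate}[label=(\roman*)]
\item As $\Lambda\uparrow\Z^d$, the measures $\mu^\zeta_{\Lambda,+}$ decrease to a Gibbs measure $\mu_+^\zeta$, and the measures $\mu^\zeta_{\Lambda,-}$ increase to a Gibbs measure $\mu^\zeta_-$. Every $\nu\in\G(\zeta,\lambda)$ satisfies $\mu_-^\zeta\preceq\nu\preceq\mu_+^\zeta$.
\item Put $\tau_x(\zeta)=\mu^\zeta_+(\sigma_x)-\mu^\zeta_-(\sigma_x)\in[0,2]$. Then $|\G(\zeta,\lambda)|=1$ if and only if $\tau_x(\zeta)=0$ for all $x$.
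\item Whether $\tau_x(\zeta)$ vanishes does not depend on the value of $\zeta_x$.
\end{enumerate}
\end{lemma}

By~(i), the limits do not depend on how $\Lambda$ exhausts $\Z^d$. In particular, $\tau_x(\zeta)$ is measurable in $\zeta$ and translation covariant.

\begin{proof}
We omit the superscript $\zeta$. Note first that if $f$ depends only on a finite set $\Delta$, then both functions
\begin{equation}\label{eq:increasing}
2\|f\|_\infty\sum_{x\in\Delta}\sigma_x\pm f
\end{equation}
are increasing. Thus increasing local functions span all local functions.

(i) Given the other spins, a site $x$ can always take the value $0$, and it can take the value $\pm1$ exactly when no neighbor has the value $\mp1$. The weights of these options are $1$ and $\e^{\lambda\pm\zeta_x}$. Raising the neighbors can only add the option $+1$ or remove the option $-1$, so it raises the conditional law at $x$. For $\xi\le\xi'$, the single-site heat-bath chains for $\mu_{\Lambda,\xi}$ and $\mu_{\Lambda,\xi'}$, started with $\Lambda$ empty, can therefore be coupled so that they stay ordered. They are aperiodic, and they are irreducible because every state communicates with the empty one. Hence $\mu_{\Lambda,\xi}\preceq\mu_{\Lambda,\xi'}$.

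Every Gibbs measure, and every $\mu_{\Lambda',\pm}$ with $\Lambda'\supset\Lambda$, is a mixture of the measures $\mu_{\Lambda,\xi}$, so it lies between $\mu_{\Lambda,-}$ and $\mu_{\Lambda,+}$. This gives the monotone convergence and the bounds on $\nu$. The DLR equations pass to the limit because $\xi\mapsto\mu_{\Lambda,\xi}(f)$ is local when $f$ is.

(ii) Applying $\mu_-\preceq\nu\preceq\mu_+$ to the functions~\eqref{eq:increasing} and to $\sigma_x$ gives $|\nu(f)-\mu_-(f)|\le2\|f\|_\infty\sum_{x\in\Delta}\tau_x$. So $\nu=\mu_-$ if all $\tau_x$ vanish. The converse is clear.

(iii) The laws of $\sigma_x$ under $\mu_+$ and $\mu_-$ are stochastically ordered, so they coincide exactly when $\tau_x=0$. Adding $s$ to $\zeta_x$ reweights both laws by $\e^{s\sigma_x}$, in finite volume and hence in the limit. This preserves their equality.
\end{proof}

\section{Non-uniqueness in the RFWRM}\label{sec_nonuniqueness}
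In this section, $d$ and $\eta$ are as in Theorem~\ref{Thm:Nonuniqueness} and $h=\eps\eta$. The positive constants $c,C$ depend only on $d$ and may change from line to line. We prove the following bound, which is \cite[Theorem~4.1]{JKK} in the Gaussian case.

\begin{theorem}[Magnetization bound]\label{Thm:Magnetization}
If $\lambda\ge C\max\{1,\eps\}$, then for every finite $\Lambda$,
\[
\E\big[\mu^h_{\Lambda,+}(\sigma_o\ne1)\big]\le\e^{-c\lambda}+\e^{-c\lambda^2/\eps^2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Nonuniqueness}]
For large $C$ the bound is at most $1/4$, so $\E[\mu^h_+(\sigma_o)]\ge1/2$. By symmetry, $\E[\mu^h_-(\sigma_o)]\le-1/2$. The translation-invariant event that $\tau_x(h)>0$ for some $x$ thus has positive probability, and by ergodicity it has probability one. Now apply Lemma~\ref{Lemma:Monotone}(ii).
\end{proof}

By Lemma~\ref{Lemma:Monotone}(i), it suffices to prove Theorem~\ref{Thm:Magnetization} when $\Lambda$ is a box centered at $o$. We fix such a box and put $F(\zeta)=\log Z^\zeta_{\Lambda,+}$. We first give a deterministic Peierls bound in terms of the change of $F$ under a flip of the field, and then control this change for all contours at once.

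For $A\subset\Z^d$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. Let $\zeta^A$ be obtained from $\zeta$ by reversing the signs on $A$, and likewise for configurations. A \emph{walk} is a nearest-neighbor walk starting at $o$. Set
\[
\A_n=\{A\subset\Z^d\text{ finite}\mid\text{some walk of $n$ steps traverses every edge of }\partial A\}.
\]
Let $K=4d+6$. A \emph{contour of size} $k\ge1$ is a pair $(A,V)$ of finite sets with $|V|=k$, such that some walk of $Kk$ steps traverses every edge of $\partial A$ and visits every site of $V$. In particular, $A\in\A_{Kk}$. A contour is determined by a walk, a subset of its edges and a subset of its sites, so there are at most $2(8d)^{Kk}$ contours of size $k$.

\begin{lemma}[Peierls bound]\label{Lemma:Peierls}
For every field $\zeta$,
\[
\mu^\zeta_{\Lambda,+}(\sigma_o\ne1)\le\sum_{\text{contours }(A,V)}\min\Big\{1,\ \exp\Big(-\lambda|V|+\sum_{x\in V}\zeta_x+F(\zeta^A)-F(\zeta)\Big)\Big\}.
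\]
\end{lemma}

\begin{proof}
We assign a contour to each $\omega\in\Omega_\Lambda^+$ with $\omega_o\ne1$, and then bound the probability that a given contour is assigned.

\emph{The pair $(A,V)$.} Call an edge \emph{broken} if exactly one of its endpoints has spin $+1$. The other endpoint is then empty and lies in $\Lambda$. Group these empty endpoints into \emph{clusters} by linking any two at $\ell^1$-distance at most $2$, and attach each broken edge to the cluster of its empty endpoint. Let $R_x$ be the ray from $x$ in direction $e_d$. Since $R_o$ contains an odd number of broken edges, we can choose a cluster $V$ whose set $\Gamma$ of attached edges has an odd number of edges in $R_o$. Define
\[
A=\{x\in\Z^d\mid R_x\text{ contains an odd number of edges of }\Gamma\},
\]
so that $o\in A$. We claim that $\partial A=\Gamma$. For edges parallel to $e_d$, this is immediate. For any other edge $\{x,y\}$, observe that a unit square contains an even number of broken edges, all attached to the same cluster. So it contains an even number of edges of $\Gamma$. Summing over the squares in the strip between $R_x$ and $R_y$ shows that $\{x,y\}\in\Gamma$ if and only if exactly one of $x,y$ lies in $A$. This proves the claim. Moreover $A\subset\Lambda$, because $\Z^d\setminus\Lambda$ is connected, contains no edge of $\Gamma$, and contains sites outside $A$.

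\emph{The walk.} Let $k=|V|$. As $A$ is finite and contains $o$, the axis $\Z e_d$ carries an edge of $\Gamma$ on each side of $o$. So $V$ meets both closed half-axes. Its diameter is at most $2k$, hence we can walk from $o$ to $V$ in at most $2k$ steps. We then go around a spanning tree of $V$ in at most $4k$ steps. Going back and forth along the $2d$ edges at each site of $V$ adds $4dk$ steps. Thus $(A,V)$ is a contour.

\emph{The flip.} Let $\tilde\omega$ be obtained from $\omega$ by putting the spin $-1$ on all of $V$. Then $\tilde\omega$ violates the hard-core constraint exactly on the edges from $V$ to a site of spin $+1$, that is, exactly on $\Gamma$. Reversing the signs on $A$ changes the sign of $\tilde\omega_x\tilde\omega_y$ on $\partial A=\Gamma$ and leaves all other products unchanged. Hence $\tilde\omega^A\in\Omega^+_\Lambda$, and
\[
w_\Lambda^\zeta(\omega)=\exp\Big(-\lambda|V|+\sum_{x\in V}\zeta_x\Big)\,w^\zeta_\Lambda(\tilde\omega)
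=\exp\Big(-\lambda|V|+\sum_{x\in V}\zeta_x\Big)\,w^{\zeta^A}_\Lambda(\tilde\omega^A).
\]
Given $(A,V)$, we recover $\omega$ from $\tilde\omega^A$ by reversing the signs on $A$ and emptying $V$. Summing over all $\omega$ with contour $(A,V)$, the weights $w^{\zeta^A}_\Lambda(\tilde\omega^A)$ therefore add up to at most $\e^{F(\zeta^A)}$. Dividing by $\e^{F(\zeta)}$ completes the proof.
\end{proof}

It remains to control $F(h^A)-F(h)$. We use only that $F$ is $1$-Lipschitz in each coordinate, which holds because $\partial F/\partial\zeta_x=\mu^\zeta_{\Lambda,+}(\sigma_x)$ for $x\in\Lambda$.

\begin{prop}[Uniform cost of a flip]\label{Prop:Chaining}
If $a\ge C\eps$, then
\[
\P\big(F(h^A)-F(h)>an\text{ for some $n\ge1$ and }A\in\A_n\big)\le\e^{-ca^2/\eps^2}.
\]
\end{prop}

The proof needs two lemmas. The first is the estimate of~\cite[Lemma~3.1]{DZ}, with Gaussian concentration replaced by a standard martingale argument as in~\cite{Kon}. We write $\ominus$ for the symmetric difference.

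\begin{lemma}[Concentration]\label{Lemma:Concentration}
If $|A\ominus B|\le m$ and $r>0$, then $\P(F(h^A)-F(h^B)>r)\le\exp(-r^2/(16\eps^2m))$.
\end{lemma}

\begin{proof}
Condition on $h$ outside $A\ominus B$. The variable $X=F(h^A)-F(h^B)$ changes sign when $h$ is reversed on $A\ominus B$, so it has conditional mean zero. Reveal the remaining variables one at a time. Given the past, each martingale increment has the form $g(h_x)-\E[g(h_x)]$ with $g$ a $2$-Lipschitz function. If $h_x'$ is an independent copy of $h_x$, Jensen's inequality and symmetry give
\[
\E\big[\e^{t(g(h_x)-\E[g(h_x)])}\big]\le\E\big[\cosh\big(t(g(h_x)-g(h'_x))\big)\big]\le\E\big[\cosh\big(2t(h_x-h_x')\big)\big]\le\e^{4t^2\eps^2}.
\]
Hence $\E[\e^{tX}]\le\e^{4t^2\eps^2m}$. Apply Markov's inequality with $t=r/(8\eps^2m)$.
\end{proof}

The second lemma takes the place of coarse graining. It is the only step that needs $d\ge3$.

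\begin{lemma}[Sampling along lines]\label{Lemma:Sampling}
For all integers $n,\ell\ge1$, there is a map $A\mapsto A_\ell$ from $\A_n$ to the finite subsets of $\Z^d$ such that
\begin{enumerate}[label=(\roman*)]
\item $|A\ominus A_\ell|\le2\ell n$, with $A_1=A$ and with $A_\ell=\emptyset$ if $\ell^2>2n$, and
\item the map takes at most $\exp(Cn\ell^{-3/2})$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\{0,\dots,\ell-1\}^2\times\{0\}^{d-2}$. The sets $L_u=u+(\ell\Z)^2\times\Z^{d-2}$, $u\in Q$, partition $\Z^d$. Since $d\ge3$, each of them is a union of lines parallel to $e_d$. For $A\in\A_n$, define
\[
A(u)=(A\cap L_u)+Q\qquad\text{and}\qquad S(u)=\{x\in L_u\mid\{x,x+e_d\}\in\partial A\}.
\]
The pair $(u,S(u))$ determines $A(u)$. Indeed, $A$ is finite, so a site $x\in L_u$ lies in $A$ exactly when an odd number of the sites $x,x+e_d,x+2e_d,\dots$ lie in $S(u)$.

Given $x\in\Z^d$ and $u\in Q$, there is a unique $q\in Q$ with $x-q\in L_u$, and $x\in A(u)$ if and only if $x\in A+q$. As $u$ runs through $Q$, so does $q$. Also, $|A\ominus(A+e_i)|$ is the number of edges of $\partial A$ parallel to $e_i$, so the triangle inequality gives $|A\ominus(A+q)|\le\ell|\partial A|\le\ell n$. Therefore
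\[
\frac1{\ell^2}\sum_{u\in Q}|A\ominus A(u)|=\frac1{\ell^2}\sum_{q\in Q}|A\ominus(A+q)|\le\ell n
\qquad\text{and}\qquad
\frac1{\ell^2}\sum_{u\in Q}|S(u)|\le\frac n{\ell^2}.
\]
By Markov's inequality, some $u$ satisfies both $|A\ominus A(u)|\le2\ell n$ and $|S(u)|\le2n/\ell^2$. Choose such a $u$ and set $A_\ell=A(u)$. Clearly $A_1=A$. If $\ell^2>2n$, then $S(u)$ is empty, and so is $A_\ell$. This proves~(i), and also~(ii) for $\ell^2>2n$.

Now let $\ell^2\le2n$ and $m=\lfloor2n/\ell^2\rfloor$. Some walk of $n$ steps visits all of $S(u)$. If $S(u)\ne\emptyset$, list its sites as $x_1,\dots,x_m$ in the order of their first visits, repeating the last one if necessary, and put $x_0=o$. The increments $x_i-x_{i-1}$ determine $S(u)$ and form a vector $z\in\Z^{dm}$ with $\|z\|_1\le n$. The number of such vectors is at most
\[
\sum_{z\in\Z^{dm}}\e^{(n-\|z\|_1)/\ell^2}\le\e^{n/\ell^2}(3\ell^2)^{dm}.
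\]
We add one for the empty set and multiply by the $\ell^2$ choices of $u$. Since $n/\ell^2\ge1/2$, the logarithm of the total is at most $Cn\ell^{-2}\log(2\ell)\le Cn\ell^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Chaining}]
For $A\in\A_n$, Lemma~\ref{Lemma:Sampling}(i) gives
\[
F(h^A)-F(h)=\sum_{\ell\in\{1,2,4,\dots\}:\ \ell^2\le2n}\big(F(h^{A_\ell})-F(h^{A_{2\ell}})\big).
\]
Since $\sum_{j\ge0}2^{-j/4}<7$, if the left-hand side exceeds $an$, then some summand exceeds $an\ell^{-1/4}/7$. Fix $n$ and $\ell$. There are at most $\exp(Cn\ell^{-3/2})$ pairs $(A_\ell,A_{2\ell})$, and each satisfies $|A_\ell\ominus A_{2\ell}|\le6\ell n$. By Lemma~\ref{Lemma:Concentration}, the probability that one of them gives such a large summand is at most
\[
\exp\Big(Cn\ell^{-3/2}-c\,\frac{a^2n^2\ell^{-1/2}}{\eps^2\ell n}\Big)
=\exp\Big(-\Big(\frac{ca^2}{\eps^2}-C\Big)n\ell^{-3/2}\Big).
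\]
As $\ell^2\le2n$, we have $n\ell^{-3/2}\ge n^{1/4}/2$. For large $a/\eps$, the bound is thus at most $\exp(-ca^2n^{1/4}/\eps^2)$. There are at most $n$ values of $\ell$ for each $n$, and summing over $\ell$ and $n$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Magnetization}]
Apply Proposition~\ref{Prop:Chaining} with $a=\lambda/(4K)$. Outside an event of probability $\e^{-c\lambda^2/\eps^2}$, every contour satisfies $F(h^A)-F(h)\le\lambda|V|/4$. The term of a contour of size $k$ in Lemma~\ref{Lemma:Peierls} is then at most $\e^{-\lambda k/2}$, unless $\sum_{x\in V}h_x>\lambda k/4$. By Chernoff's bound, this exception has probability at most $\exp(-\lambda^2k/(32\eps^2))$, and the term is at most $1$ in any case. Hence
\[
\E\big[\mu^h_{\Lambda,+}(\sigma_o\ne1)\big]\le\e^{-c\lambda^2/\eps^2}+\sum_{k\ge1}2(8d)^{Kk}\Big(\e^{-\lambda k/2}+\e^{-\lambda^2k/(32\eps^2)}\Big).
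\]
When $\lambda$ and $\lambda/\eps$ are large, this has the required form with a smaller $c$.
\end{proof}

\section{Uniqueness in the RFWRM}\label{sec_uniqueness}
Let $d$ and $\eta$ be as in Theorem~\ref{Thm:Uniqueness}, and let $\rho$ be the law of $\eta_o$. Choose $b$ such that $p=\P(\eta_o>b)\in(0,1)$. Let $\rho_+$ and $\rho_-$ be the laws of $\eta_o$ conditioned on $\eta_o>b$ and on $\eta_o\le b$. For $0\le\theta\le1-p$, define the \emph{tilted law}
\[
\rho_\theta=(p+\theta)\rho_++(1-p-\theta)\rho_-,
\]
so that $\rho_0=\rho$. Under $\P_{n,\theta}$, the variables $\eta_x$ are independent, with law $\rho_\theta$ in $\Lambda_n$ and law $\rho$ elsewhere. We study the effect of the tilt on the finite-volume \emph{free-energy difference}
\[
G_n(\zeta)=\log Z^\zeta_{\Lambda_n,+}-\log Z^\zeta_{\Lambda_n,-}.
\]
Write $\zeta^{x\leftarrow s}$ for $\zeta$ with the coordinate $\zeta_x$ replaced by $s$, and set
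\[
D_x(\zeta)=\iint\Big(\int_{u'}^u\tau_x(\zeta^{x\leftarrow s})\diff s\Big)\rho_+(\diff u)\rho_-(\diff u'),\qquad\delta=\E[D_o(\eta)].
\]
Here $u'<u$ almost surely. The functions $D_x$ are non-negative and translation covariant, and they are bounded because $\rho$ has a finite mean. The theorem follows from two competing estimates.

\begin{prop}[Boundary bound]\label{Prop:Boundary}
There is $M<\infty$ such that $\E_{n,\theta}[|G_n(\eta)|]\le M|\Lambda_n|^{1/2}$ for all $n$ and $\theta$.
\end{prop}

\begin{prop}[Response to the tilt]\label{Prop:Tilt}
Let $t>0$ and $\theta_n=t|\Lambda_n|^{-1/2}$. Then
\[
\liminf_{n\to\infty}|\Lambda_n|^{-1/2}\big(\E_{n,\theta_n}[G_n(\eta)]-\E[G_n(\eta)]\big)\ge t\delta.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm:Uniqueness}]
The two propositions give $t\delta\le2M$ for every $t>0$, so $\delta=0$. Hence, almost surely, $\tau_o(\eta^{o\leftarrow s})=0$ for some $s$, and then $\tau_o(\eta)=0$ by Lemma~\ref{Lemma:Monotone}(iii). By translation covariance, almost surely all $\tau_x(\eta)$ vanish. Now apply Lemma~\ref{Lemma:Monotone}(ii).
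\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Boundary}]
Let $B$ be the set of sites of $\Lambda_n$ with a neighbor outside $\Lambda_n$. Removing all $+1$ particles from $B$ turns a configuration compatible with the plus boundary condition into one compatible with the minus boundary condition. Summing over the possible sets of removed particles gives
\[
Z^\zeta_{\Lambda_n,+}\le Z^\zeta_{\Lambda_n,-}\prod_{x\in B}\big(1+\e^{\lambda+\zeta_x}\big).
\]
The same holds with the signs exchanged, so $|G_n(\zeta)|\le\sum_{x\in B}(1+|\lambda|+|\zeta_x|)$. We have $|B|\le4|\Lambda_n|^{1/2}$ because $d\le2$, and $\rho_\theta\le\rho/p$. So we may take $M=4(1+|\lambda|+\E[|\eta_o|]/p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Tilt}]
For $x\in\Lambda_n$, Lemma~\ref{Lemma:Monotone}(i) gives
\[
\frac{\partial G_n}{\partial\zeta_x}(\zeta)=\mu^\zeta_{\Lambda_n,+}(\sigma_x)-\mu^\zeta_{\Lambda_n,-}(\sigma_x)\ge\tau_x(\zeta).
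\]
The expectation $\E_{n,\theta}[G_n(\eta)]$ is a polynomial in $\theta$. Put $Y_n=|\Lambda_n|^{-1}\sum_{x\in\Lambda_n}D_x(\eta)$. By the product rule, as in the Margulis--Russo formula,
\begin{equation}\label{eq:Russo}
\frac{\diff}{\diff\theta}\E_{n,\theta}[G_n(\eta)]
=\sum_{x\in\Lambda_n}\E_{n,\theta}\Big[\iint\big(G_n(\eta^{x\leftarrow u})-G_n(\eta^{x\leftarrow u'})\big)\rho_+(\diff u)\rho_-(\diff u')\Big]
\ge|\Lambda_n|\,\E_{n,\theta}[Y_n].
\end{equation}
Since $Y_n$ averages the translates of a bounded function of an i.i.d.\ field, the mean ergodic theorem gives $\E[(Y_n-\delta)^2]\to0$. Let $n$ be so large that $\theta_n\le1-p$. For $0\le\theta\le\theta_n$,
\[
\E\Big[\Big(\frac{\diff\P_{n,\theta}}{\diff\P}\Big)^2\Big]=\Big(1+\frac{\theta^2}{p(1-p)}\Big)^{|\Lambda_n|}\le\exp\Big(\frac{t^2}{p(1-p)}\Big).
\]
By the Cauchy--Schwarz inequality, $\E_{n,\theta}[Y_n]\to\delta$ uniformly in $\theta\in[0,\theta_n]$. Integrating~\eqref{eq:Russo} over this interval and using $\theta_n|\Lambda_n|=t|\Lambda_n|^{1/2}$ proves the claim.
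\end{proof}

\end{document}
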